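\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Quot}{Quot}
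\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\title{Fano series of arbitrary Picard rank\\ from weighted projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belmans and Reineke obtained five series of even-dimensional Fano varieties, of Picard rank at most five, as framed moduli of small extended Dynkin quivers. We view these as Quot schemes of torsion quotients on weighted projective lines, and classify the Fano varieties among all such Quot schemes. For a rank two bundle with $t$ parabolic points and $k\geq 2$, the Quot scheme of dimension $2k$ is Fano if and only if the bundle is very stable and $t\leq 2k+3$. This gives an infinite Fano series for every Picard rank $t+2$. We determine the Mori cones, Betti numbers and numbers of moduli of these varieties.
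\end{abstract}

\tableofcontents

\section{Introduction}
Belmans and Reineke \cite{BR} found five infinite series of Fano varieties among the framed moduli spaces $X_k^{\bn}(Q)$ of extended Dynkin quivers. Each series has one member in every even dimension, its Picard rank is constant and at most five, and its Betti numbers have a closed form. They work under a symmetry hypothesis on the Euler form, which allows only the types $\widetilde{\mathrm A}_1$, $\widetilde{\mathrm A}_2$, $\widetilde{\mathrm A}_3$ and $\widetilde{\mathrm D}_4$, and they detect the Fano property by comparing two stability parameters.

We show that these are the first five of infinitely many series, in which every Picard rank $\rho\geq2$ occurs. The further series are not rigid, and they live on weighted projective lines which no longer come from quivers. We also decide the Fano property for all weights, all framings and all torsion classes.

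\paragraph{Setup}
Let $\XX$ be a weighted projective line over $\mathbb C$ with $t$ weighted points, and let $E$ be a vector bundle of rank $r\geq1$ on $\XX$. Write $\delta$ for the class of an ordinary point. The class of a torsion sheaf has the form $\bd=k\delta+\gamma$, where $\gamma$ is again the class of a torsion sheaf and $k$ is as large as possible. We study the scheme $\Quot(E,\bd)$ of quotients of $E$ of class $\bd$, and we abbreviate $X_k(E):=\Quot(E,k\delta)$. Remembering only the composition factors of the quotient gives the forgetful morphism
\begin{equation}\label{eq:forgetful}
p\colon \Quot(E,\bd)\to\Sym^k\PP^1\cong\PP^k .
\end{equation}
For any acyclic extended Dynkin quiver $Q$, nonzero framing $\bn$ and regular dimension vector $\bd$, the framed moduli space $X_{\bd}^{\bn}(Q)$ is such a Quot scheme, with $t\leq 3$ and $r=\bn\cdot\delta$; see Proposition~\ref{prop:quiver}.

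\paragraph{The forgetful morphism}
Our first result removes the symmetry hypothesis from \cite[Theorem~A]{BR}.

\begin{alphatheorem}\label{thm:A}
If $\Quot(E,\bd)$ is nonempty, then it is smooth, projective and irreducible, and
\begin{enumerate}
\item the morphism $p$ is flat;
\item its general fiber is $(\PP^{r-1})^k\times\Quot(E,\gamma)$, where the last factor is an iterated Grassmann bundle;
\item every fiber, with its reduced structure, is a product of framed nilpotent moduli spaces for oriented cycles.
\end{enumerate}
\end{alphatheorem}

\paragraph{The Fano series}
Take a rank two bundle $E_0$ on $\PP^1$, distinct points $x_1,\dots,x_t$, and lines $\ell_i\subset E_0|_{x_i}$. This parabolic bundle is a vector bundle $E$ on the line with weight two at each $x_i$. The surface $X_1(E)$ is the conic bundle obtained by blowing up $\PP(E_0)$ at the points $\ell_i$. We call $E$ \emph{very stable} if every section of this conic bundle has self-intersection at least $-1$. This is the parabolic form of the condition studied by Laumon \cite{La}. For every $t$, it holds when $E_0$ is trivial and the $\ell_i$ are general.

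\begin{alphatheorem}\label{thm:B}
Let $E$ be a rank two parabolic bundle with $t\geq0$ parabolic points, and let $k\geq2$. Then $X_k(E)$ is a smooth rational projective variety of dimension $2k$, Picard rank $t+2$ and pure Hodge--Tate type. Its Betti numbers are $\mathrm b_{2i}=a_{\min\{i,2k-i\}}$, where
\begin{equation}\label{eq:betti}
\sum_{i\geq0}a_iz^i=\frac{(1+z)^{t+2}}{(1-z^2)^3}.
\end{equation}
Moreover,
\[
X_k(E)\text{ is Fano}\quad\Longleftrightarrow\quad E\text{ is very stable and }t\leq 2k+3 .
\]
In the Fano case it is not a product, its index is one if $t\geq1$, and $\mathrm h^1(\mathrm T_{X_k(E)})=\max\{0,2t-6\}$.
\end{alphatheorem}

Thus the series of Picard rank $\rho$ has a Fano member in every even dimension $n\geq\max\{4,\rho-5\}$. The five series of \cite[Theorem~B]{BR} are the cases $t\leq3$, which are exactly the rigid ones.

\paragraph{The classification}
The kernel of a quotient of $E$ is a parabolic bundle. We call the datum $(\XX,E,\bd)$ \emph{minimal} if the flags of this kernel have no repeated terms. By Lemma~\ref{lem:minimal}, every nonempty Quot scheme arises from a minimal datum with the same $r$ and $k$, so the following list covers all cases with $k\geq 1$. The notation in (5) is explained in Section~\ref{sec:recollections}.

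\begin{alphatheorem}\label{thm:C}
Let $(\XX,E,\bd)$ be minimal with $k\geq1$. Then $X=\Quot(E,\bd)$ is Fano if and only if, up to a twist by a line bundle, one of the following holds:
\begin{enumerate}
\item[(1)] $r=1$, so that $X=\PP^k$;
\item[(2)] $r=2$ and $\gamma=0$, and either $k\geq2$, $t\leq2k+3$ and $E$ is very stable, or $k=1$ and the conic bundle $X_1(E)$ is a del Pezzo surface;
\item[(3)] $r=3$, $k=2$, $t=0$ and $E=\cO^{3}$;
\item[(4)] $r\geq3$, $k=1$, $t=0$, and $E=\cO^r$ or $E=\cO^{r-1}\oplus\cO(1)$;
\item[(5)] $r\geq3$, $k=1$, there is a single weighted point $x$, its weight is two, and for some $0\leq g\leq r-2$ we have $E=\cO^{r-g-1}\oplus\cO(\vec x)^{g+1}$ and $\gamma=g\,\eps_{x,1}$.
\end{enumerate}
\end{alphatheorem}

The elementary case $k=0$ is settled in Proposition~\ref{prop:k0}. For quivers, the classification shows that one has to leave the extended Dynkin setting to find a sixth series other than the projective spaces.

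\begin{alphacorollary}\label{cor:D}
Let $Q$ be any acyclic extended Dynkin quiver. The series $X_k^{\bn}(Q)$ consists of projective spaces if $\bn\cdot\delta=1$, is one of the five series of \cite{BR} if $\bn\cdot\delta=2$, and has no Fano member with $k\geq3$ if $\bn\cdot\delta\geq3$.

The Fano varieties among all $X_{\bd}^{\bn}(Q)$ with $k\geq1$ are the projective spaces, the members of the five series, and the varieties in Theorem~\ref{thm:C}(3)--(5).
\end{alphacorollary}

\paragraph{Related work}
The main step is the computation of the Mori cone of $X_k(E)$ in rank two, for every $t$ (Theorem~\ref{thm:cone}). For $t=0$ the nef cone is known in every rank, by Str\o mme \cite{St} and Gangopadhyay--Sebastian \cite{GS}. The case $t=0$ of Theorem~\ref{thm:C} can be read off from their work, and the curves in Section~\ref{sec:curves} are parabolic versions of theirs.

Our proof uses a cube of divisor classes indexed by parabolic weights, as is familiar from moduli of parabolic bundles \cite{Ba,MY}. We bound these classes on curves by Bogomolov's inequality, in the spirit of Moriwaki \cite{Mo}, after passing to a Galois cover as in \cite{Bi}. The number $2k+3$ also appears for moduli of parabolic bundles: with that many points they have a Fano model of dimension $2k$ and Picard rank $2k+4$, see \cite{Ca15}. Our varieties reach Picard rank $2k+5$. Finally, torsion sheaves on lines with arbitrarily many points of weight two were studied by Peerenboom \cite{Pe}, who computed their cohomological Hall algebra.

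\section{Recollections on weighted projective lines}\label{sec:recollections}
We fix notation and collect standard facts, for which we refer to \cite{GL,Bi,Bo}.

\subsection{Parabolic bundles and torsion sheaves}
A weighted projective line $\pi\colon\XX\to\PP^1$ is the root stack attached to weights $w_x\geq1$ for $x\in\PP^1$. The \emph{weighted points} are the finitely many $x$ with $w_x\geq2$. The reduced point $\vec x$ over $x$ satisfies $w_x\vec x=\pi^*x$, and $\cO(1)$ denotes the pullback of $\cO_{\PP^1}(1)$. The category of coherent sheaves on $\XX$ is hereditary, with Euler form $\langle-,-\rangle$, and $\pi_*$ is exact.

For a vector bundle $F$ put $F_0=\pi_*F$ and $F_{x,j}=\pi_*F(j\vec x)$. We obtain chains
\[
F_0=F_{x,0}\subseteq F_{x,1}\subseteq\dots\subseteq F_{x,w_x}=F_0(x),
\]
or equivalently flags in the fibers of $F_0$. Vector bundles on $\XX$ are equivalent to bundles on $\PP^1$ with such chains, and this holds in families. The \emph{type} of $F$ consists of the numbers $n_{x,j}(F)=\dim F_{x,j}/F_{x,j-1}$ for $j\in\mathbb Z/w_x$. At each $x$ they sum to $\rk F$.

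The functor $V\mapsto(\pi_*V(j\vec x))_j$ identifies torsion sheaves at $x$ with nilpotent representations of the oriented cycle $\mathrm C_{w_x}$, with arrows $j\to j+1$. Let $\Sigma_{x,j}$ be the simple objects and $\eps_{x,j}$ their classes. We have $\sum_j\eps_{x,j}=\delta$ for every $x$, and there are no other relations. Hence the class of a torsion sheaf is uniquely
\[
\bd=k\delta+\gamma,\qquad \gamma=\sum_{x,j}\gamma_{x,j}\eps_{x,j},\qquad k\geq0,\qquad\min_j\gamma_{x,j}=0\ \text{ for all }x.
\]
For a vector bundle $F$ and a torsion sheaf $V$ we have $\Ext^1(F,V)=0$, and
\begin{equation}\label{eq:euler}
\langle F,\eps_{x,j}\rangle=n_{x,j}(F),\qquad
\langle F,\delta\rangle=-\langle\delta,F\rangle=\rk F,\qquad
\langle\eps_{x,j},\bd\rangle=\gamma_{x,j}-\gamma_{x,j+1}.
\end{equation}

\subsection{Quot schemes and framed quiver moduli}
The scheme $X=\Quot(E,\bd)$ is projective \cite{OS}. Its points are exact sequences $0\to S\to E\to V\to0$ with $[V]=\bd$. Write $n_{x,j}=n_{x,j}(E)$. The kernel $S$ is a vector bundle of class $\bs=[E]-\bd$ and of type
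\begin{equation}\label{eq:type}
m_{x,j}:=n_{x,j}+\gamma_{x,j-1}-\gamma_{x,j}.
\end{equation}
Since $\Ext^1(S,V)=0$, the scheme $X$ is smooth of pure dimension $\langle\bs,\bd\rangle$, with tangent spaces $\Hom(S,V)$.

Twisting $E$ and $\bd$ by a line bundle does not change $X$. A twist by $\cO(\vec x)$ shifts the indices at $x$. We may therefore move any zero of $(\gamma_{x,j})_j$ to the index $0$, independently at each $x$. We call the result a \emph{normalization} of the datum.

The summand $V_x$ of $V$ supported at $x$ has dimension vector $(k_x+\gamma_{x,j})_j$, where $k_x\geq0$ and $\sum_xk_x=k$. The map \eqref{eq:forgetful} is defined by $p(V)=\sum_xk_x\,x$. For a normalized datum this is the divisor of $\det S_0\to\det E_0$, so $p$ is a morphism.

Now let $Q$ be an acyclic extended Dynkin quiver with null root $\delta$. There are a weighted projective line with $t\leq3$ and a tilting bundle $\bigoplus_{i\in Q_0}T_i$, with $\rk T_i=\delta_i$, such that $V\mapsto(\Hom(T_i,V))_i$ is an equivalence from torsion sheaves to regular representations \cite[\S5.4.1]{GL}. The latter are the representations of defect zero which are semistable for the defect $\partial=\langle\delta,-\rangle$. By \cite[\S3]{ER}, the framed moduli space $X_{\bd}^{\bn}(Q)$ is smooth and irreducible if nonempty. It parametrizes regular representations of dimension vector $\bd$ with $n_i$ vectors at each vertex $i$, such that no proper regular subrepresentation contains all these vectors. As in \cite{BR}, we write $X_k^{\bn}(Q)$ when $\bd=k\delta$.

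\begin{proposition}\label{prop:quiver}
The bundle $E=\bigoplus_iT_i^{\oplus n_i}$ has rank $\bn\cdot\delta$ and satisfies $\Ext^1(E,E)=0$. There is an isomorphism $\Quot(E,\bd)\cong X_{\bd}^{\bn}(Q)$, under which $p$ becomes the morphism forgetting the framing.
\end{proposition}

\begin{proof}
The first assertion is immediate. A framing of the representation attached to $V$ is a morphism $E\to V$, and it is stable exactly when this morphism is surjective. Applying $\Hom(T_i,-)$ to the universal quotient therefore gives a bijective morphism $\Quot(E,\bd)\to X_{\bd}^{\bn}(Q)$. Both sides are smooth and projective, so it is an isomorphism. The two forgetful morphisms have normal targets and the same fibers, since both record the composition factors of $V$. Hence they agree.
\end{proof}

\section{The construction}
We first describe the fibers of $p$. We then simplify the datum, and construct the rational curves which will test the Fano property.

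\subsection{The fibers of the forgetful morphism}

\begin{lemma}\label{lem:nonempty}
The scheme $\Quot(E,\bd)$ is nonempty if and only if all $m_{x,j}\geq0$. In that case $\Quot(E,\gamma)$ is an iterated Grassmann bundle.
\end{lemma}

\begin{proof}
Necessity is clear from \eqref{eq:type}. Conversely, normalize the datum. A point $S$ of $\Quot(E,\gamma)$ then has $S_0=E_0$. It is obtained by choosing, at each $x$ and successively for $j=1,\dots,w_x-1$, a subspace
\begin{equation}\label{eq:tower}
S_{x,j}/S_{x,j-1}\subseteq E_{x,j}/S_{x,j-1}
\end{equation}
of dimension $m_{x,j}$ and codimension $\gamma_{x,j}$. This is a nonempty iterated Grassmann bundle. Adding quotients of length one at $k$ distinct ordinary points gives a point of $\Quot(E,\bd)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Near $x$, the bundle $E$ is isomorphic to $\bigoplus_j\cO(-j\vec x)^{n_{x,j}}$. A surjection $E\to V_x$ is thus a choice of $n_{x,j}$ vectors at each vertex $j$ of $\mathrm C_{w_x}$ which together generate $V_x$. Decomposing quotients by their support, we find that the fiber over $\sum k_x\,x$ is
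\[
\prod_x \mathrm M^{0\text{-fr},\mathrm{nilp}}\bigl(\mathrm C_{w_x},(k_x+\gamma_{x,j})_j,(n_{x,j})_j\bigr)
\]
in the notation of \cite{BR}, with reduced structures on both sides. This proves (3). It also proves (2), since the general fiber is smooth and lies over a reduced divisor avoiding the weighted points.

Only finitely many isomorphism classes of sheaves $V$ occur in a given fiber. The points with quotient isomorphic to $V$ are the orbits of a free action of $\Aut V$ on an open subset of $\Hom(E,V)$. They form a set of dimension
\[
\langle E,\bd\rangle-\dim\End V=\dim X-\dim\Ext^1(V,V).
\]
Now $\dim\Ext^1(V_x,V_x)$ is the codimension of the orbit of $V_x$ in the space of all representations of $\mathrm C_{w_x}$ of its dimension vector. The characteristic polynomial of the full cycle, taken at a vertex of dimension $k_x$, is a surjective invariant map from this space to $\mathbb A^{k_x}$. So the general orbit, and hence every orbit, has codimension at least $k_x$.

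It follows that all fibers of $p$ have dimension at most $\dim X-k$. As $X$ and $\PP^k$ are smooth, $p$ is flat. Every component of $X$ therefore dominates $\PP^k$, and $X$ is irreducible by (2).
\end{proof}

\subsection{Minimal data}
A datum $(\XX,E,\bd)$ is \emph{minimal} if all $m_{x,j}\geq1$.

\begin{lemma}\label{lem:minimal}
A nonempty $\Quot(E,\bd)$ is isomorphic to the Quot scheme of a minimal datum with the same $r$ and $k$, and with at most $t$ weighted points. The new line and bundle do not depend on $k$. If $\Ext^1(E,E)=0$, the same holds for the new bundle.
\end{lemma}

\begin{proof}
Suppose that $m_{x,j}=0$. Then $w_x\geq2$, and after a twist $1\leq j<w_x$. All kernels satisfy $S_{x,j}=S_{x,j-1}$, so the condition $S_{x,j}\subseteq E_{x,j}$ follows from $S_{x,j-1}\subseteq E_{x,j-1}$. Deleting the $j$th term of all chains at $x$ therefore lowers $w_x$ by one and leaves the Quot scheme unchanged. Since $\gamma_{x,j}\geq\gamma_{x,j-1}$ by \eqref{eq:type}, it also leaves $k$ unchanged.

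The sheaf $\pi_*\sEnd(E)$ consists of the endomorphisms of $E_0$ preserving the chains. The deletion replaces it by a larger sheaf with torsion quotient, so the vanishing of its $\mathrm H^1$ is preserved. We conclude by induction on $\sum_x(w_x-1)$.
\end{proof}

\subsection{Rational curves}\label{sec:curves}
Define a linear form on the Grothendieck group of $\XX$ by
\[
\kappa(\alpha)=\langle\alpha,\bd\rangle+\langle\bs,\alpha\rangle .
\]
Let $L$ be a line bundle and $S'\subseteq E$ a point of $\Quot(E,\gamma)$. From \eqref{eq:euler} and \eqref{eq:type} we obtain $\kappa(\delta)=r$ and
\begin{align}
\kappa(\eps_{x,j})&=n_{x,j}+\gamma_{x,j-1}-\gamma_{x,j+1},\label{eq:vertical}\\
\kappa([L]-k\delta)&=\langle S',L\rangle+\langle L,\gamma\rangle-(r-2)k.\label{eq:horizontal}
\end{align}

\begin{lemma}\label{lem:curves}
For a minimal datum, $X=\Quot(E,\bd)$ contains the following rational curves.
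\begin{enumerate}
\item If $x$ is weighted and $k+\gamma_{x,j}\geq1$, a curve $\phi_{x,j}$ with $-K_X\cdot\phi_{x,j}=\kappa(\eps_{x,j})$.
\item If $k\geq1$ and $r\geq2$, a curve $\phi$ with $-K_X\cdot\phi=r$.
\item If $k\geq1$ and a point $S'$ of $\Quot(E,\gamma)$ surjects onto a line bundle $L$, a curve $\sigma$ with $-K_X\cdot\sigma=\kappa([L]-k\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a morphism $\PP^1\to X$ whose family of kernels $\cS$ has class $\cO\boxtimes(\bs-\alpha)+\cO(-1)\boxtimes\alpha$. Its family of quotients $\cV$ has class $\cO\boxtimes(\bd+\alpha)-\cO(-1)\boxtimes\alpha$. The pullback of $\mathrm T_X$ is the derived pushforward of $\sHom(\cS,\cV)$, so its degree is
\[
\langle\bs-\alpha,\alpha\rangle+\langle\alpha,\bd+\alpha\rangle=\kappa(\alpha).
\]

In (1), $\bd-\eps_{x,j}$ is the class of a torsion sheaf. Passing to it raises $m_{x,j}$ by one and lowers $m_{x,j+1}$ by one. By Lemma~\ref{lem:nonempty} there is a point $S''$ of $\Quot(E,\bd-\eps_{x,j})$, and $\dim\Hom(S'',\Sigma_{x,j})=m_{x,j}+1\geq2$. A pencil of such morphisms gives the nonconstant family
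\[
\cS=\ker\bigl(\cO\boxtimes S''\to\cO(1)\boxtimes\Sigma_{x,j}\bigr),
\]
for which $\alpha=\eps_{x,j}$. The same construction at an ordinary point gives (2).

In (3), a pencil of divisors of degree $k$ on $\PP^1$ gives a fiberwise injection $\cO(-1)\boxtimes L(-k)\to\cO\boxtimes L$. Let $\cS$ be the preimage of this subsheaf in $\cO\boxtimes S'$. Then $\alpha=[L]-k\delta$.
\end{proof}

\section{Identifying the Fano series}
In this section the datum is minimal, $r=2$ and $\bd=k\delta$. So the weighted points $x_1,\dots,x_t$ have weight two, and $E$ is given by $E_0$ and lines $\ell_i\subset E_0|_{x_i}$. A point of $X=X_k(E)$ is a subsheaf $S_0\subseteq E_0$ of colength $k$, together with lines $U_i\subset S_0|_{x_i}$ whose images, possibly zero, lie in $\ell_i$. Here $U_i\cong S_{x_i,1}/S_0$.

We write $\cS_0$ for the universal bundle on $X\times\PP^1$, $\cS_0|_x$ for its restriction to $X\times\{x\}$, and $\cU_i\subset\cS_0|_{x_i}$ for the universal lines. Projective bundles parametrize lines.

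\subsection{Blowups and Betti numbers}
Suppose that $t\geq1$. Let $E'$ be obtained from $E$ by forgetting the parabolic point $x_t$. Let $E''$ be obtained from $E'$ by replacing $E_0$ with the kernel of $E_0\to E_0|_{x_t}/\ell_t$.

\begin{proposition}\label{prop:blowup}
For $k\geq1$, the variety $X_k(E)$ is the blowup of $X_k(E')$ along $X_{k-1}(E'')$. The center has normal bundle $(\cS_0|_{x_t})^\vee$.
\end{proposition}

\begin{proof}
On $X_k(E')$ consider the composition $s\colon\cS_0|_{x_t}\to\cO\otimes E_0|_{x_t}/\ell_t$. Its zero scheme represents the subsheaves contained in $E''$, so it is $X_{k-1}(E'')$. This is smooth of codimension two, hence $s$ is a regular section of $(\cS_0|_{x_t})^\vee$. The blowup of its zero scheme is the subscheme of $\PP(\cS_0|_{x_t})$ of lines killed by $s$, and this is $X_k(E)$.
\end{proof}

\begin{corollary}\label{cor:betti}
For $k\geq1$, the variety $X_k(E)$ is rational, of pure Hodge--Tate type and of Picard rank $t+2$, with Betti numbers given by \eqref{eq:betti}.
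\end{corollary}

\begin{proof}
In the Grothendieck ring of varieties we have
\[
\sum_{k\geq0}[X_k(E)]z^k=\frac{(1+\mathbb Lz)^t}{(1-z)(1-\mathbb Lz)^2(1-\mathbb L^2z)}.
\]
For $t=0$ and arbitrary $E_0$ this is the formula of \cite{BFP}. It follows for all $t$ by induction, since Proposition~\ref{prop:blowup} gives $[X_k(E)]=[X_k(E')]+\mathbb L[X_{k-1}(E'')]$. Thus $X_k(E)$ is of pure Hodge--Tate type, and $\mathrm b_{2i}$ is the coefficient of $\mathbb L^i$ in its class.

We extract the coefficients as in \cite[\S4.2]{BR}. After replacing $z$ by $\mathbb L^{-1}z$, the series becomes
\[
\frac{(1+z)^{t+2}}{(1-z^2)^3}\Bigl(1+\sum_{j\geq1}(\mathbb L^j+\mathbb L^{-j})z^j\Bigr).
\]
Hence $\mathrm b_{2(k\pm j)}=a_{k-j}$, and the Picard rank is $a_1=t+2$.

Finally, $X_k(E)$ is birational to $\Quot(E_0,k)$. Trivialize $E_0$ over $\mathbb A^1$. The quotients supported on $\mathbb A^1$ and generated by the first basis vector form an open subset $\mathbb A^{2k}$.
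\end{proof}

\subsection{Very stable bundles}
By Proposition~\ref{prop:blowup}, $X_1(E)$ is the blowup of $\PP(E_0)$ at the $\ell_i$. Its sections $C_M$ correspond to the line subbundles $M\subset E_0$, and
\[
C_M^2=\deg E_0-2\deg M-|I_M|,\qquad I_M:=\{i\mid M|_{x_i}=\ell_i\}.
\]
Very stability means that $C_M^2\geq-1$ for all $M$. It is invariant under twisting, and it is preserved when parabolic points are forgotten.

\begin{lemma}\label{lem:very-stable}
\leavevmode
\begin{enumerate}
\item If $E_0=\cO^2$ and the $\ell_i$ are general, then $E$ is very stable.
\item If $\Ext^1(E,E)=0$, then $E$ is very stable.
\item Up to twists and automorphisms of $\PP^1$ there are five very stable bundles with $t\leq3$. They give the five series of \cite{BR}, with $t=|Q_0|-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The line subbundles of $\cO^2$ of degree $-d$ form a family of dimension $2d+1$. So none of them contains $2d+2$ of the general lines $\ell_i$.

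(2) The natural morphism
\[
\pi_*\sEnd(E)\to\sHom(M,E_0/M)\Bigl(-\sum_{i\in I_M}x_i\Bigr)\cong\cO(C_M^2)
\]
is generically surjective, hence surjective on $\mathrm H^1$. Thus $\mathrm H^1(\cO(C_M^2))=0$.

(3) Very stability forces $E_0$ to be a twist of $\cO^2$ or of $\cO\oplus\cO(1)$, which gives two bundles for $t=0$. If $t\geq1$, a twist by $\cO(\vec x_1)$ changes the parity of $\deg E_0$, so we may take $E_0=\cO^2$. The $\ell_i$ must then be pairwise distinct. This leaves one bundle for each of $t=1,2,3$. By Proposition~\ref{prop:quiver}, Lemma~\ref{lem:minimal} and (2), each of the five series of \cite{BR} comes from one of these bundles. Those series are pairwise distinct, so all five bundles occur. Comparing Picard ranks gives $t=|Q_0|-2$.
\end{proof}

\subsection{The Mori cone}
From now on in this section $k\geq2$. For a rank two bundle $\cW$ put $\Delta(\cW)=4\mathrm c_2-\mathrm c_1^2=\mathrm c_1^2-4\,\mathrm{ch}_2$. We use the following divisor classes on $X$:
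\[
H=p^*\cO(1)=-\mathrm c_1(\cS_0|_x),\qquad
\Delta=\mathrm{pr}_{X*}\Delta(\cS_0),\qquad
R_i=-\mathrm c_1(\cS_0|_{x_i}/\cU_i)=H+\mathrm c_1(\cU_i).
\]
We need one formula for elementary modifications. Let $\cW$ be a rank two bundle on a product $B\times Y$ of smooth projective curves. Let $\cW'$ be the kernel of a surjection $\cW\to\mathcal L\boxtimes\cO_D$, with $\mathcal L$ a line bundle on $B$ and $D$ an effective divisor on $Y$. Additivity of the Chern character gives
\begin{equation}\label{eq:modification}
\Delta(\cW')=\Delta(\cW)+\deg D\cdot\bigl(4\deg\mathcal L-2\deg\cW|_{B\times\{y\}}\bigr).
\end{equation}

Lemma~\ref{lem:curves} provides curves $\phi$, $\phi_{x_i,0}$ and $\phi_{x_i,1}$. For each line subbundle $M\subset E_0$ it also provides a curve $\sigma_M$, attached to the line bundle quotient $L$ of $E$ with $L_0=E_0/M$. Because $k\geq2$, there is one more curve. Fix a point $S''$ of $X_{k-2}(E)$ and set
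\[
\tau\colon\PP^1\to X,\qquad y\mapsto S''(-y).
\]

\begin{lemma}\label{lem:table}
Put $e_M=k+2\deg M-\deg E_0$, and let $[P]$ be $1$ if $P$ holds and $0$ otherwise. The intersection numbers are as follows.
\[
\begin{array}{c|ccc|c}
 & H & \Delta & R_i & -K_X\\ \hline
\phi & 0&4&0&2\\
\phi_{x_j,0} &0&4&[i=j]&1\\
\phi_{x_j,1} &0&0&-[i=j]&1\\
\sigma_M &1&-2e_M&[i\in I_M]&C_M^2+2\\
\tau &2&0&1&2k+4-t
\end{array}
\]
The classes $H,\Delta,R_1,\dots,R_t$ form a basis of $\mathrm N^1(X)_{\mathbb Q}$, and
\begin{equation}\label{eq:canonical}
-K_X=(k+2)H+\tfrac12\Delta-\sum_iR_i .
\end{equation}
\end{lemma}

\begin{proof}
Along $\phi$ and $\phi_{x_j,0}$, the bundle $\cS_0$ is the kernel of a surjection from a constant family to $\cO(1)\boxtimes\mathbb C_x$. So $\Delta$ has degree $4$ by \eqref{eq:modification}. Along $\phi_{x_j,1}$ the bundle $\cS_0$ is constant. We have $\cU_j=\cO(1)$ on $\phi_{x_j,0}$ and $\cU_j=\cO(-1)$ on $\phi_{x_j,1}$. In the remaining cases $\cU_i$ is trivial on these three kinds of curves.

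Along $\sigma_M$, the bundle $\cS_0$ is an extension of $\cO(-1)\boxtimes(E_0/M)(-k)$ by $\cO\boxtimes M$. The line $\cU_i$ is $\cO$ if $i\in I_M$, and $\cO(-1)$ otherwise. Along $\tau$ we have $\cS_0\cong\cO(-1)\boxtimes S''_0(-1)$ and $\cU_i=\cO(-1)$. This gives the first three columns. Since the Picard rank is $t+2$, they show that the divisor classes form a basis and that the curves other than $\tau$ span $\mathrm N_1(X)_{\mathbb Q}$.

The anticanonical degrees of those curves are given by Lemma~\ref{lem:curves}. For $\sigma_M$ we use that $\pi_*\sHom(E,L)$ has colength $|I_M|$ in $\sHom(E_0,E_0/M)$, so that
\[
\langle E,L\rangle=C_M^2+2=k+2-e_M-|I_M|.
\]
Both sides of \eqref{eq:canonical} thus agree on a spanning set of curves. This proves \eqref{eq:canonical}, which in turn gives $-K_X\cdot\tau$.
\end{proof}

For $\nu=(\nu_1,\dots,\nu_t)\in([0,1]\cap\mathbb Q)^t$ we define the parabolic discriminant
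\[
\Delta_\nu=\Delta+\sum_i\nu_i(2H-4R_i).
\]
By Lemma~\ref{lem:table},
\begin{equation}\label{eq:sigma}
\Delta_\nu\cdot\sigma_M=-2\Bigl(e_M+\sum_{i\in I_M}\nu_i-\sum_{i\notin I_M}\nu_i\Bigr).
\end{equation}
The next proposition says that any negativity of $\Delta_\nu$ is already seen on one of the curves $\sigma_M$.

\begin{proposition}\label{prop:bogomolov}
Let $B\to X$ be a morphism from a smooth connected projective curve, with $\Delta_\nu\cdot B<0$. Then there is a line subbundle $M\subset E_0$ such that
\[
\Delta_\nu\cdot B\geq(H\cdot B)\,(\Delta_\nu\cdot\sigma_M).
\]
\end{proposition}

\begin{proof}
Let $N$ be a common denominator of the $\nu_i$. Choose a connected cyclic cover $f\colon Y\to\PP^1$ of degree $N$ which is totally ramified over every $x_i$, and let $G$ be its Galois group. The divisors $D_i=\nu_if^*x_i$ are integral and $G$-invariant, and $0\leq D_i\leq f^*x_i$. The pullback $\cS_Y$ of $\cS_0$ to $B\times Y$ therefore restricts to $\cS_0|_{x_i}\boxtimes\cO_{D_i}$ on $B\times D_i$. Define
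\[
\cW=\ker\Bigl(\cS_Y\to\bigoplus_i(\cS_0|_{x_i}/\cU_i)\boxtimes\cO_{D_i}\Bigr).
\]
This is a $G$-equivariant bundle of rank two, and \eqref{eq:modification} gives $\Delta(\cW)=N\,\Delta_\nu\cdot B<0$.

Let $A$ be the pullback of an ample class on $B\times\PP^1$. Bogomolov's inequality states that a slope semistable bundle on a smooth projective surface has nonnegative discriminant \cite[Theorem~3.4.1]{HL}. So $\cW$ is unstable for $A$. Its maximal destabilizing subsheaf $\cM$ is a line bundle, and it is $G$-invariant by uniqueness. The quotient $\cW/\cM$ is a twist of the ideal of a finite subscheme $\Gamma$. With $\xi=2\mathrm c_1(\cM)-\mathrm c_1(\cW)$ we have
\[
\xi\cdot A>0,\qquad \Delta(\cW)=4\operatorname{length}\Gamma-\xi^2\geq-\xi^2 .
\]
Being $G$-invariant, $\xi$ is the pullback of a class in $\mathrm H^2(B\times\PP^1,\mathbb Q)$. It is therefore a combination of the two fiber classes. If $\xi_B$ and $\xi_Y$ denote its degrees on $B\times\{y\}$ and $\{b\}\times Y$, then $\xi^2=2\xi_B\xi_Y$. Since $\xi^2>0$ and $\xi\cdot A>0$, we obtain
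\begin{equation}\label{eq:bogomolov}
\xi_B>0,\qquad\xi_Y>0,\qquad N\,\Delta_\nu\cdot B\geq-2\xi_B\xi_Y .
\end{equation}

We bound both degrees using the inclusions $\cM\subset\cW\subset\cO_B\boxtimes f^*E_0$. For general $y$, the line bundle $\cM|_{B\times\{y\}}$ embeds in a trivial bundle, so it has degree at most zero. As $\cW|_{B\times\{y\}}$ has degree $-H\cdot B$, we get $\xi_B\leq H\cdot B$.

For general $b$, the restriction $\cM_b$ to $\{b\}\times Y$ is a $G$-invariant subsheaf of $f^*E_0$ of rank one. By Galois descent at the generic point, it is contained in $f^*M$ for a line subbundle $M\subset E_0$. Since $\cU_i$ maps into $\ell_i$, the sheaf $\cW_b$ maps to zero in $(E_0|_{x_i}/\ell_i)\otimes\cO_{D_i}$. For $i\notin I_M$, the map from $f^*M|_{D_i}$ to this sheaf is an isomorphism. Therefore
\[
\cM_b\subseteq f^*M\Bigl(-\sum_{i\notin I_M}D_i\Bigr).
\]
Together with $\deg\cW_b=N(\deg E_0-k-\sum_i\nu_i)$ and \eqref{eq:sigma}, this gives
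\[
\xi_Y\leq N\Bigl(e_M+\sum_{i\in I_M}\nu_i-\sum_{i\notin I_M}\nu_i\Bigr)=-\frac N2\,\Delta_\nu\cdot\sigma_M .
\]
Substituting both bounds in \eqref{eq:bogomolov} proves the claim.
\end{proof}

\begin{theorem}\label{thm:cone}
For every rank two parabolic bundle $E$ and every $k\geq2$, the Mori cone of $X_k(E)$ is rational polyhedral. It is generated by $\phi$, $\tau$, the $\phi_{x_i,j}$ and the $\sigma_M$.
\end{theorem}

\begin{proof}
If $I_M=I_{M'}$, then Lemma~\ref{lem:table} gives $\sigma_M\equiv\sigma_{M'}+(\deg M'-\deg M)\phi$. Degrees of line subbundles of $E_0$ are bounded above. So for each subset of $\{1,\dots,t\}$ at most one curve $\sigma_M$ is needed, and the listed curves generate a rational polyhedral cone. By duality, it suffices to show that a rational class
\[
D=\lambda H+\mu\Delta+\sum_i\nu_i(2H-4R_i)
\]
which is nonnegative on the listed curves is nef.

Its degrees on $\tau$, $\phi$, $\phi_{x_i,1}$ and $\phi_{x_i,0}$ are $2\lambda$, $4\mu$, $4\nu_i$ and $4(\mu-\nu_i)$. Hence $\lambda,\mu\geq0$ and $0\leq\nu_i\leq\mu$. If $\mu=0$, then $D=\lambda H$ is nef. Otherwise we rescale so that $D=\lambda H+\Delta_\nu$. Let $B$ be the normalization of a curve in $X$. If $\Delta_\nu\cdot B\geq0$, then $D\cdot B\geq0$. If not, Proposition~\ref{prop:bogomolov} gives
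\[
D\cdot B\geq(H\cdot B)(\lambda+\Delta_\nu\cdot\sigma_M)=(H\cdot B)(D\cdot\sigma_M)\geq0.\qedhere
\]
\end{proof}

\subsection{Fanoness and deformations}
To count deformations we need the Euler characteristic of the normal bundle in Proposition~\ref{prop:blowup}.

\begin{lemma}\label{lem:normal}
If $j\geq1$ and $x$ is not a parabolic point of $E$, then $\chi\bigl(X_j(E),(\cS_0|_x)^\vee\bigr)=2$.
\end{lemma}

\begin{proof}
Let $\cU$ be the tautological line bundle on $P=\PP(\cS_0|_x)$. We have to compute $\chi(P,\cU^\vee)$. The zero scheme $Z$ of $\cU\to\cO\otimes E_0|_x$ parametrizes chains $S\subset S'\subseteq E$ with $S'/S\cong\mathbb C_x$. It is a $\PP^1$-bundle over $X_{j-1}(E)$, so it has codimension two in $P$. The twisted Koszul complex
\[
0\to\cU\to\cO_P^{2}\to\cU^\vee\to\cU^\vee|_Z\to0
\]
is therefore exact. The bundle $\cU$ has degree $-1$ on the fibers of $P\to X_j(E)$. On $Z$ it is the universal quotient $S'/S$, so $\cU^\vee|_Z$ has degree $-1$ on the fibers of $Z\to X_{j-1}(E)$. Both outer terms are thus acyclic, and $\chi(\cO_P)=1$ because $P$ is rational.
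\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first assertions are Theorem~\ref{thm:A} and Corollary~\ref{cor:betti}. By Theorem~\ref{thm:cone} and Kleiman's criterion, $X=X_k(E)$ is Fano exactly when the last column of Lemma~\ref{lem:table} is positive. This means that $C_M^2\geq-1$ for all $M$ and $t\leq2k+3$. Assume from now on that this holds. If $t\geq1$, the curve $\phi_{x_1,0}$ shows that the index is one.

Suppose that $X$ is a product of two varieties of positive dimension. As $\mathrm H^1(\cO_X)=0$, its Picard group is the product of their Picard groups. Every contraction of $X$ is then a product of contractions. Applying this to the birational morphism $X\to\Quot(E_0,k)$, we see that the target is a product of two varieties, both of Picard rank one. Its contraction to $\PP^k$ must be one of the two projections. This is impossible, since the general fiber $(\PP^1)^k$ has Picard rank $k\geq2$.

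On a Fano variety $\mathrm H^i(\mathrm T)=0$ for $i\geq2$, by Nakano vanishing. For $t\leq3$, the variety $X$ belongs to one of the five series by Lemma~\ref{lem:very-stable}. By \cite[\S4.1]{BR} it then satisfies $\mathrm h^1(\mathrm T_X)=0$ and $\mathrm h^0(\mathrm T_X)=6-2t$. In particular the tangent bundle is acyclic when $t=3$.

For $t>3$ we obtain $X$ from the case $t=3$ by $t-3$ blowups as in Proposition~\ref{prop:blowup}. For the blowup $\beta\colon\widetilde W\to W$ of a smooth center with normal bundle $\cN$, we have $\mathrm R\beta_*\mathrm T_{\widetilde W}=\ker(\mathrm T_W\to\cN)$. Lemma~\ref{lem:normal} now gives $\mathrm h^0(\mathrm T_X)=0$ and $\chi(\mathrm T_X)=-2(t-3)$. Hence $\mathrm h^1(\mathrm T_X)=2t-6$.
\end{proof}

\section{The remaining Fano varieties}
We return to an arbitrary minimal datum. The curves of Lemma~\ref{lem:curves} give one inequality which excludes almost everything in rank at least three.

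\subsection{A necessary condition}
Consider a normalization of the datum. Let $l_x\geq0$ be maximal such that $\gamma_{x,1},\dots,\gamma_{x,l_x}$ are all positive. Thus $l_x<w_x$ and $\gamma_{x,l_x+1}=0$. Twist by a power of $\cO(1)$ so that the smallest summand of $E_0$ is $\cO$, and let $u\geq0$ be the resulting degree of $E_0$.

Both $u$ and the $l_x$ depend on the normalization. Suppose that $\gamma_{x,j}=0$ for some $0<j<w_x$, and that we move this zero to the index $0$. Then $E_0$ is replaced by $E_{x,j}$, so by \eqref{eq:type} the number $u$ is replaced by some $u'$ with
\begin{equation}\label{eq:shift}
u'\equiv u+m_{x,1}+\dots+m_{x,j}\pmod r .
\end{equation}
By minimality, these partial sums increase strictly with $j$ and lie between $j$ and $r-1$.

\begin{proposition}\label{prop:inequality}
If $k\geq1$ and $\Quot(E,\bd)$ is Fano, then $\kappa(\eps_{x,j})>0$ for all $x$ and $j$, and every normalization satisfies
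\begin{equation}\label{eq:inequality}
u+\sum_x(m_{x,1}+\dots+m_{x,l_x})\leq1-(r-2)(k-1).
\end{equation}
\end{proposition}

\begin{proof}
The first assertion is Lemma~\ref{lem:curves}(1) at weighted points, and $\kappa(\delta)=r$ at the others.

Let $q\colon E_0\to\cO$ be the projection to a smallest summand. Put $L=\cO(\sum_x(w_x-1-l_x)\vec x)$, so that $L_{x,j}=\cO$ for $0\leq j\leq l_x$ and $L_{x,l_x+1}=\cO(x)$. We claim that $q$ defines a morphism $S'\to L$ for some point $S'$ of $\Quot(E,\gamma)$.

The condition for this is that $S'_{x,j}/E_0$ lies in
\[
K_{x,j}=\ker\bigl(q\colon E_{x,j}/E_0\to\cO(x)/\cO\bigr)\qquad\text{for }1\leq j\leq l_x.
\]
The spaces $K_{x,j}$ increase with $j$, and have codimension at most $1\leq\gamma_{x,j}$ in $E_{x,j}/E_0$. So the successive choices in \eqref{eq:tower} can be made inside them, which proves the claim.

The sheaf $\pi_*\sHom(S',L)$ has colength $\sum_x\dim S'_{x,l_x}/E_0$ in $E_0^\vee$. Therefore
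\[
\langle S',L\rangle=r-u-\sum_x(m_{x,1}+\dots+m_{x,l_x}),\qquad
\langle L,\gamma\rangle=\sum_x\gamma_{x,l_x+1}=0 .
\]
Let $L'\subseteq L$ be the image of $S'$. The quotient $L/L'$ is torsion, and $\kappa$ is positive on simple sheaves. With Lemma~\ref{lem:curves}(3) we get $\kappa([L]-k\delta)\geq\kappa([L']-k\delta)\geq1$. By \eqref{eq:horizontal} this is \eqref{eq:inequality}.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $r=1$, minimality forces $t=0$, and $X=\PP^k$.

If $r=2$, every weighted point has $w_x=2$ and $m_{x,0}=m_{x,1}=1$. If $X$ is Fano, then $n_{x,j}=\kappa(\eps_{x,j})>0$ by \eqref{eq:vertical}. So $n_{x,0}=n_{x,1}=1$, and $\gamma=0$ by \eqref{eq:type}. Case (2) now follows from Theorem~\ref{thm:B} and the description of $X_1(E)$.

\emph{Necessity for $r\geq3$.} Suppose that $X$ is Fano. The left-hand side of \eqref{eq:inequality} is nonnegative. So either $k=1$ and the bound is $1$, or $(r,k)=(3,2)$ and the bound is $0$. For $t=0$ this gives (3) and (4).

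Assume that $t\geq1$, and let $x$ be a weighted point. If $\gamma$ is nonzero at $x$, we can normalize at $x$ so that $l_x\geq1$. If $\gamma$ vanishes at $x$, fix any choices at the other points. By \eqref{eq:shift}, the $w_x$ normalizations at $x$ give distinct values of $u$. As $u\leq1$, we must have $w_x=2$, and both $u=0$ and $u=1$ occur. In either case the left-hand side of \eqref{eq:inequality} can be made positive, so $k=1$.

Suppose that there are two weighted points $x$ and $y$. We show that the left-hand side can be made at least two.
\begin{itemize}
\item If $\gamma$ is nonzero at both, take $l_x,l_y\geq1$.
\item If $\gamma$ is nonzero at $x$ and zero at $y$, take $l_x\geq1$ and then normalize at $y$ so that $u=1$.
\item If $\gamma$ vanishes at both, start with $u=0$. Changing the normalization at either point adds $1$ to $u$ modulo $r$. Changing it at both gives $u\equiv2\pmod r$, and so $u\geq2$.
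\end{itemize}
Hence there is a single weighted point $x$.

If $\gamma=0$, then $w_x=2$. We normalize so that $u=0$, and \eqref{eq:shift} gives $m_{x,1}=1$. If $\gamma\neq0$, we normalize so that $l_x\geq1$, and \eqref{eq:inequality} gives $u=0$, $l_x=1$ and $m_{x,1}=1$. Here too $w_x=2$, since otherwise the zero $\gamma_{x,2}$ would give a normalization with $u'\geq2$ by \eqref{eq:shift}.

In both cases $E_0=\cO^r$, $\gamma=g\,\eps_{x,1}$ with $g\geq0$, and $n_{x,1}=g+1$. Finally $r-g-1=n_{x,0}=\kappa(\eps_{x,0})>0$. This is (5).

\emph{Sufficiency for $r\geq3$.} In (3), the nef cone is spanned by $H=p^*\cO(1)$ and $\mathrm c_1(\mathrm{pr}_{X*}\cV)+H$, where $\cV$ is the universal quotient \cite{St,GS}. The first class vanishes on $\phi$. The second vanishes on the curve $\sigma$ attached to a quotient $\cO^3\to\cO$, along which $\mathrm{pr}_{X*}\cV$ has class $\cO+\cO(-1)$. So these two curves span the Mori cone. Their anticanonical degrees are $3$ and $1$ by Lemma~\ref{lem:curves}.

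In (4), $X$ is $\PP^1\times\PP^{r-1}$ or the blowup of $\PP^r$ along a linear $\PP^{r-2}$. Both are Fano.

In (5), put $W=E_{x,1}/E_0\subset\mathbb C^r$, which has dimension $g+1$. A point of $X$ is a subsheaf $S_0\subset\cO^r$ of colength one, with a line in $S_0|_x$ that maps into $W$. Let $H$ and $H'$ be the hyperplane classes of the factors of $\Quot(\cO^r,1)=\PP^1\times\PP^{r-1}$. On this variety
\[
\cS_0|_x=\ker\bigl(\cO^r\oplus\cO(H'-H)\to\cO(H')\bigr),
\]
and the map to $E_0|_x$ is the first projection. Hence $X$ is a divisor of class $\zeta+H'$ in
\[
P=\PP\bigl(W\otimes\cO\oplus\cO(H'-H)\bigr),
\]
where $-\zeta$ is the class of the tautological line. By adjunction, $-K_X$ is the restriction of
\[
H+(r-g-1)H'+(g+1)(\zeta+H').
\]
The class $\zeta+H'$ is relatively ample, and it is nef because $W^\vee\otimes\cO(H')\oplus\cO(H)$ is globally generated. The class $H+(r-g-1)H'$ is ample on the base. So $-K_X$ is ample.
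\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
By Proposition~\ref{prop:quiver} and Lemma~\ref{lem:minimal}, a nonempty $X_{\bd}^{\bn}(Q)$ comes from a minimal datum with $r=\bn\cdot\delta$, $t\leq3$ and $\Ext^1(E,E)=0$. If this datum has $r=2$ and $\gamma=0$, it gives one of the five series by Lemma~\ref{lem:very-stable}. The other restrictions follow from Theorem~\ref{thm:C}. Cases (1), (3) and (4) occur for the Kronecker quiver, with tilting bundle $\cO\oplus\cO(1)$. Case (5) occurs in type $\widetilde{\mathrm A}_2$, with tilting bundle $\cO\oplus\cO(\vec x)\oplus\cO(1)$.
\end{proof}

It remains to treat $k=0$. These varieties are quiver flag varieties, and the following criterion is a case of results of Craw \cite{Cr} and Kalashnikov \cite{Ka}. We include the short proof to complete the classification.

\begin{proposition}\label{prop:k0}
For a minimal datum with $k=0$, the variety $\Quot(E,\gamma)$ is Fano (or a point) if and only if $n_{x,j}+\gamma_{x,j-1}>\gamma_{x,j+1}$ whenever $\gamma_{x,j}>0$.
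\end{proposition}

\begin{proof}
Necessity is Lemma~\ref{lem:curves}(1). For the converse, normalize the datum. Then $X$ embeds in the product of the Grassmannians of quotients $E_{x,j}/E_0\to E_{x,j}/S_{x,j}$. Let $v_{x,j}$ be the Pl\"ucker classes, with $v_{x,j}=0$ if $\gamma_{x,j}=0$. The tower \eqref{eq:tower} gives
\[
-K_X=\sum_{x,j}\bigl(m_{x,j}v_{x,j}+\gamma_{x,j}(v_{x,j}-v_{x,j-1})\bigr)=\sum_{x,j}\kappa(\eps_{x,j})\,v_{x,j},
\]
which is ample under the stated condition.
\end{proof}

\section{Low-dimensional examples}

\subsection{del Pezzo surfaces}
Every del Pezzo surface other than $\PP^2$ has a conic bundle structure, and is therefore of the form $X_1(E)$ with $t\leq7$. The curve $\tau$ does not exist for $k=1$, and the bound $t\leq2k+3$ fails there. So the hypothesis $k\geq2$ in the Fano criterion of Theorem~\ref{thm:B} is needed.

\subsection{Fano fourfolds and sixfolds}
Let $k=2$, let $E$ be very stable, and let $1\leq t\leq7$. The center of the blowup $X=X_2(E)\to W=X_2(E')$ is a conic bundle $Z$ with $K_Z^2=9-t$. The first Chern class of its normal bundle $\cN$ is the class of a conic, and Lemma~\ref{lem:normal} with Riemann--Roch gives $\mathrm c_2(\cN)=1$. By adjunction, $(K_W|_Z)^2=13-t$ and $K_Z\cdot K_W|_Z=11-t$. The standard blowup formulas, recalled in \cite[\S2.1]{CS}, give
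\begin{align*}
K_X^4&=K_W^4-3(K_W|_Z)^2-2K_Z\cdot K_W|_Z+\mathrm c_2(\cN)-K_Z^2=K_W^4-(69-6t),\\
\chi(-K_X)&=\chi(-K_W)-\chi(-K_W|_Z)=\chi(-K_W)-(13-t).
\end{align*}
Starting from the values for $t=0$ in \cite[\S6]{BR}, we obtain Table~\ref{table:fourfolds}. The columns $t=1,2,3$ agree with the computer calculations reported there.

\begin{table}[ht]
\centering
\begin{tabular}{lcccccccc}
\toprule
$t$ & 0&1&2&3&4&5&6&7\\
\midrule
Picard rank & 2&3&4&5&6&7&8&9\\
$\mathrm b_4$ & 4&6&9&13&18&24&31&39\\
$K_X^4$ & 352&289&232&181&136&97&64&37\\
$\mathrm h^0(-K_X)$ & 75&63&52&42&33&25&18&12\\
$\mathrm h^1(\mathrm T_X)$ & 0&0&0&0&2&4&6&8\\
\bottomrule
\end{tabular}
\caption{The Fano fourfolds $X=X_2(E)$.}
\label{table:fourfolds}
\end{table}

Casagrande proved that a Fano fourfold of Picard rank greater than $9$ is a product of surfaces \cite[Theorem~1.1]{Ca25}. So in dimension four the bound $t\leq2k+3$ stops exactly at the largest Picard rank possible for a Fano variety which is not a product. Other fourfolds of large Picard rank are constructed in \cite{CS,Se}. We do not attempt to match the fourfolds in Table~\ref{table:fourfolds} with other constructions.

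For $k=3$ we obtain Fano sixfolds of every Picard rank from $2$ to $11$. Those of Picard rank $11$ have even Betti numbers $1,11,58,198,58,11,1$ and $\mathrm h^1(\mathrm T_X)=12$.

\end{document}
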